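\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\height}{\mathrm H}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\psum}{\sideset{}{'}\sum}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Projective metric approximation]{A short proof of the projective Khintchine and Duffin--Schaeffer theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh and Haynes proved a Khintchine theorem for projective space over a completion of $\Q$, and showed that at finite places and in dimension at least two it holds without monotonicity. We give one elementary argument which yields both theorems, at every place. It uses no zero-one law, density theorem or ubiquitous system.
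\end{abstract}

\maketitle

\section{Introduction}

Khintchine's theorem says that if $\psi$ is decreasing and $\sum q\psi(q)$ diverges, then almost every real $x$ satisfies $|x-a/q|<\psi(q)$ for infinitely many fractions $a/q$. Duffin and Schaeffer \cite{DS} showed that monotonicity cannot be dropped, and the replacement which they conjectured was proved by Koukoulopoulos and Maynard \cite{KM}. For two or more numbers approximated simultaneously, Gallagher \cite{Gal} showed that monotonicity is unnecessary.

Ghosh and Haynes \cite{GH}, motivated by a theorem of Choi and Vaaler \cite{CV}, carried this theory over to projective space. Their two main theorems have separate proofs, each resting on substantial earlier work. Our aim is to derive both from two elementary counts and the Cauchy--Schwarz inequality.

Let $p$ be a finite or infinite place of $\Q$ and let $n\ge2$. On vectors, $|\cdot|_p$ denotes the maximum norm if $p$ is finite and the Euclidean norm if $p=\infty$. The projective metric on $\PP^{n-1}(\Q_p)$ is
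\[
\delta_p(\bx,\by)=\frac{|\bx\wedge\by|_p}{|\bx|_p\,|\by|_p}.
\]
For a Borel set $M\subseteq\PP^{n-1}(\Q_p)$, let $\mu_p(M)$ be the proportion, in Haar measure, of the unit ball of $\Q_p^n$ which lies over $M$. If $\by\in\PP^{n-1}(\Q)$ is written with coprime integer coordinates, put
\[
\height(\by)=\max_i|y_i|,\qquad \height_2(\by)=(y_1^2+\dots+y_n^2)^{1/2}.
\]
For $\psi:[0,\infty)\to[0,\infty)$, let $\W_p(\psi)$ consist of those $\bx\in\PP^{n-1}(\Q_p)$ such that $\delta_p(\bx,\by)\le\psi(\height(\by))$ for infinitely many $\by\in\PP^{n-1}(\Q)$. By the Borel--Cantelli lemma this set is null if
\begin{equation}\label{sum}
\sum_{q=1}^\infty q^{n-1}\psi(q)^{n-1}
\end{equation}
converges. The following are Theorems 1.2 and 1.3 of \cite{GH}. In the first we include the place $p=\infty$, for which \cite{GH} refers to Gallagher's method.

\begin{theorem}\label{DSthm}
Let $n>2$. If $p$ is finite, suppose that $\psi$ vanishes at all multiples of $p$. If \eqref{sum} diverges, then $\mu_p(\W_p(\psi))=1$.
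\end{theorem}

\begin{theorem}\label{Kthm}
Let $n\ge2$, let $p$ be any place, and let $\psi$ be non-increasing. If \eqref{sum} diverges, then $\mu_p(\W_p(\psi))=1$. The same holds with $\height_2$ in place of $\height$.
\end{theorem}

The height defined in the introduction of \cite{GH} is $\height_2$, but the one used in the proof of Theorem \ref{DSthm} there is $\height$, and that theorem has to be read with $\height$. Indeed, let $n=3$, let $p$ be odd, and let $\psi$ be $1$ at $2,4,8,\dots$ and $0$ elsewhere. Then \eqref{sum} diverges, but $\psi(\height_2(\by))=0$ for all $\by$, since the squares of three coprime integers never sum to a multiple of $4$.

In \cite{GH}, Theorem \ref{DSthm} is obtained from an overlap estimate, which gives positive measure, and a zero-one law adapted from \cite{Haynes}. Later $p$-adic work \cite{BLW,Oli} also passes through zero-one laws. Theorem \ref{Kthm} is obtained from the ubiquity theory of \cite{BDV}, the Dirichlet theorem of \cite{CV}, and the counting theorems of Schanuel \cite{Sch} and Choi \cite{Choi}. We need none of these results. Suppose that a compact set $K$ of positive measure avoids all but finitely many of the approximating balls. A fixed proportion of the rational points lie close to $K$, and their balls are crowded into a thin collar around $K$. A second moment bound shows that there is no room for them.

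The ingredients have precedents. Proposition \ref{pairs} is the classical overlap count of \cite{DS,Gal}, whose $p$-adic form is in \cite[\S2.3]{GH}. Sullivan \cite{Sul} treats the Borel--Cantelli lemma through $L^2$ bounds for counting functions. The principle that equidistribution can replace a zero-one law is that of Beresnevich, Hauke and Velani \cite[Theorems 1 and 5]{BHV}, who prove it in general by an inclusion-exclusion argument which they trace to \cite{DS}. A related close-pair criterion, for decreasing radii on the circle, appears in \cite[\S6]{Dist}. What we contribute is a single short route through these ideas to both theorems. Every step is proved below.

\section{Projective Duffin--Schaeffer theorem}

\subsection{Basic setup}
Throughout this section $n\ge2$ and $p$ are arbitrary, and $d=n-1$. Call $q\in\N$ \emph{admissible} if $p=\infty$ or $p\nmid q$. A dash on a sum restricts it to admissible integers.

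Let $X=\Z_p^d$ if $p$ is finite and $X=(0,1]^d$ if $p=\infty$. Write $\|\cdot\|$ for the maximum norm on $\Q_p^d$, and $\lambda$ for the Haar measure with $\lambda(X)=1$. A \emph{side} is a number $\rho\in[0,1]$ which is a value of $|\cdot|_p$ on $\Q_p$. The \emph{cube} of side $\rho$ at $\by$ is
\[
C(\by,\rho)=\begin{cases}\{\bx:\|\bx-\by\|\le\rho\}&\text{if $p$ is finite},\\ \by+\rho X&\text{if } p=\infty.\end{cases}
\]
It has measure $\rho^d$, and its points are within $\rho$ of $\by$ and of each other. If $C(\by,\rho)$ meets $C(\bz,\sigma)$, then $\|\by-\bz\|\le\max(\rho,\sigma)$. The set $X$ can be partitioned into finitely many cubes of arbitrarily small positive side.

For admissible $q$ let
\[
R_q=\{\ba/q:\ba\in\{1,\dots,q\}^d,\ \gcd(a_1,\dots,a_d,q)=1\},\qquad J(q)=\#R_q.
\]
These are pairwise disjoint subsets of $X$. For every $q\in\N$ let $\rho_q$ be the largest side not exceeding $\min(\psi(q)/d,1/q)$. Then $q\rho_q\gg\min(q\psi(q),1)$, so
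\begin{equation}\label{trunc}
\psum_q (q\psi(q))^d=\infty\quad\Longrightarrow\quad\psum_q(q\rho_q)^d=\infty.
\end{equation}
For $\by\in R_q$ write $C_\by=C(\by,\rho_q)$.

\begin{Prop}\label{chart}
If almost every point of $X$ lies in $C_\by$ for infinitely many $\by$, then $\mu_p(\W_p(\psi))=1$.
\end{Prop}

\begin{proof}
Let $\eta(\bx)=[1:\bx]$. If $\by=\ba/q\in R_q$, then $\eta(\by)=[q:\ba]$ has height $q$. Since $(1,\bx)\wedge(1,\by)=(1,\bx)\wedge(0,\by-\bx)$ and $|\bu\wedge\bw|_p\le|\bu|_p|\bw|_p$, every $\bx\in C_\by$ satisfies
\[
\delta_p(\eta(\bx),\eta(\by))\le|\bx-\by|_p\le d\rho_q\le\psi(q).
\]
Hence $\eta(X)\setminus\W_p(\psi)\subseteq\eta(Z)$ for a null Borel set $Z\subseteq X$. The cone $\{(t,t\bx):t\ne0,\ \bx\in Z\}$ is null by Fubini's theorem, so $\mu_p(\eta(Z))=0$. Permutations and sign changes of the coordinates preserve $\mu_p$ and $\W_p(\psi)$. The images of $\eta(X)$ under these finitely many maps contain every point with no zero coordinate, as one sees by dividing by a largest coordinate.
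\end{proof}

\subsection{Counting rational points}
We write $\mu$ (with no subscript), $\varphi$ and $\tau$ for the M\"obius, Euler and divisor functions.

\begin{Prop}\label{equi}
We have $J(q)=q^d\prod_{\ell\mid q}(1-\ell^{-d})$, where $\ell$ runs over primes. For a fixed cube $I\subseteq X$ of positive side,
\[
\#(R_q\cap I)=(\lambda(I)+o(1))J(q)
\]
as $q\to\infty$ through admissible values.
\end{Prop}

\begin{proof}
Let $I$ have side $\rho$, let $m$ be admissible, and let $\ba\in\{1,\dots,m\}^d$. The condition $\ba/m\in I$ says that each $a_i$ lies in a given subinterval of $(0,m]$ of length $m\rho$ if $p=\infty$, and in a given residue class modulo $1/\rho$ if $p$ is finite. So it has $(m\rho+O(1))^d=\lambda(I)m^d+O(m^{d-1})$ solutions, and exactly $m^d$ if $I=X$. The points $\ba/m$ make up the disjoint union of the $R_e$ with $e\mid m$. M\"obius inversion therefore gives $J(q)=\sum_{m\mid q}\mu(q/m)m^d$, which is the stated product, and
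\[
\#(R_q\cap I)=\lambda(I)J(q)+O(\tau(q)q^{d-1}).
\]
The error is $o(J(q))$, since $J(q)\ge q^{d-1}\varphi(q)$, while $\tau(q)\le2\sqrt q$ and $\varphi(q)\gg q/\log 2q$.
\end{proof}

\begin{Prop}\label{pairs}
For admissible $q,r$ and any side $\rho$, there are at most $(3qr\rho)^d$ pairs $(\by,\bz)\in R_q\times R_r$ with $0<\|\by-\bz\|\le\rho$.
\end{Prop}

\begin{proof}
We may assume that $\rho>0$. Let $g=\gcd(q,r)$ and $L=qr/g$. For such a pair, $\bw=L(\by-\bz)$ is a non-zero integer vector in $[-L,L]^d$. If $p=\infty$ it lies in $[-L\rho,L\rho]^d$. If $p$ is finite its coordinates are multiples of $1/\rho$, so $\rho\bw$ is an integer vector in $[-L\rho,L\rho]^d$. That box contains no non-zero integer vector if $L\rho<1$, and at most $(3L\rho)^d$ otherwise. So there are at most $(3L\rho)^d$ choices for $\bw$.

If $(\by,\bz)$ and $(\by',\bz')$ give the same $\bw$, then
\[
\by-\by'=\bz-\bz'\in q^{-1}\Z^d\cap r^{-1}\Z^d=g^{-1}\Z^d.
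\]
A coset of $g^{-1}\Z^d$ has $g^d$ points in $(0,1]^d$, so each $\bw$ comes from at most $g^d$ pairs. Finally, $Lg=qr$.
\end{proof}

\subsection{Proof of Theorem \ref{DSthm}}
Put
\[
S_N=\psum_{q\le N}J(q)\rho_q^d,\qquad T_N=\psum_{q\le N}q^d\rho_q^d.
\]
Both theorems will follow from the next statement.

\begin{Prop}\label{main}
If $T_N\to\infty$ and $S_N\gg T_N$, then $\mu_p(\W_p(\psi))=1$.
\end{Prop}

\begin{proof}
Let $F_N(\bx)$ be the number of $\by\in R_q$, with $q\le N$ admissible, for which $\bx\in C_\by$. Then $\int F_N^2\,d\lambda$ is the sum of $\lambda(C_\by\cap C_\bz)$ over all pairs of such points. The pairs with $\by=\bz$ contribute $S_N$. A pair of distinct points $\by\in R_q$, $\bz\in R_r$ contributes at most $\min(\rho_q,\rho_r)^d$, and contributes nothing unless $\|\by-\bz\|\le\max(\rho_q,\rho_r)$. By Proposition \ref{pairs}, there is thus a constant $A$ such that, for all large $N$,
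\begin{equation}\label{L2}
\int_{\Q_p^d} F_N^2\,d\lambda\le S_N+\psum_{q,r\le N}(3qr\rho_q\rho_r)^d=S_N+3^dT_N^2\le A^2S_N^2.
\end{equation}

Suppose that the hypothesis of Proposition \ref{chart} fails. By inner regularity there are an integer $Q$ and a compact set $K\subseteq X$, with $\lambda(K)>0$, such that $K$ misses $C_\by$ whenever $\by\in R_q$ and $q>Q$.

Fix $\varepsilon>0$ and let $K_\varepsilon$ be the closed $\varepsilon$-neighbourhood of $K$ in $\Q_p^d$. Partition $X$ into finitely many cubes of positive side at most $\varepsilon/2$, and let $V$ be the union of those which meet $K$. For all large admissible $q$, Proposition \ref{equi} shows that at least $\frac12\lambda(K)J(q)$ points $\by\in R_q$ lie in $V$. Once $q>\max(Q,2/\varepsilon)$, their cubes $C_\by$ lie in $K_\varepsilon\setminus K$. Summing over $q$, and then using the Cauchy--Schwarz inequality and \eqref{L2}, we get
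\[
\tfrac12\lambda(K)S_N-O(1)\le\int_{K_\varepsilon\setminus K}F_N\,d\lambda\le A\,S_N\,\lambda(K_\varepsilon\setminus K)^{1/2},
\]
where the term $O(1)$ is independent of $N$. Dividing by $S_N$ and letting $N\to\infty$ gives
\[
\lambda(K)\le2A\,\lambda(K_\varepsilon\setminus K)^{1/2}.
\]
As $\varepsilon\to0$ the compact sets $K_\varepsilon$ decrease to $K$, so the right side tends to $0$. This contradicts $\lambda(K)>0$.
\end{proof}

Under the hypotheses of Theorem \ref{DSthm}, the inadmissible $q$ contribute nothing to \eqref{sum}, so $T_N\to\infty$ by \eqref{trunc}. Since $d\ge2$, we have $J(q)\ge q^d/\zeta(2)$, and hence $S_N\gg T_N$. The theorem follows from Proposition \ref{main}.\qed

\section{Projective Khintchine theorem}

We now prove Theorem \ref{Kthm} by checking the same two conditions. As $\psi$ is non-increasing, so is the sequence $(\rho_q)$. If $q$ is inadmissible, then $q-1$ is admissible and $q\psi(q)\le2(q-1)\psi(q-1)$. So \eqref{sum} still diverges when restricted to admissible $q$, and $T_N\to\infty$ by \eqref{trunc}.

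For $d\ge2$ we have $S_N\gg T_N$ as before. For $d=1$ we have $J=\varphi$. If $\theta>0$ is the density of the admissible integers, then
\[
\psum_{q\le N}\varphi(q)=\psum_{m\le N}\mu(m)\psum_{k\le N/m}k=\frac{\theta N^2}{2}\psum_{m\ge1}\frac{\mu(m)}{m^2}+O(N\log2N),
\]
and the last series is at least $1/\zeta(2)$, by its Euler product. Since $1$ is admissible, there is therefore a $c>0$ such that
\[
D_m:=\psum_{q\le m}(\varphi(q)-cq)\ge0\qquad\text{for all } m\ge1.
\]
Partial summation gives
\[
S_N-cT_N=D_N\rho_N+\sum_{m<N}D_m(\rho_m-\rho_{m+1})\ge0.
\]
Proposition \ref{main} now proves the theorem for $\height$.

For $\height_2$, apply this result to $t\mapsto\psi(nt)$. Its series \eqref{sum} diverges, because $m\psi(m)\le2nq\,\psi(nq)$ whenever $nq\le m<n(q+1)$. Since $\height_2\le n\height$, the inequality $\delta_p(\bx,\by)\le\psi(n\height(\by))$ implies $\delta_p(\bx,\by)\le\psi(\height_2(\by))$, and the proof is complete.\qed

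\end{document}
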